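# All cumulants of the linear statistics of the long-range trapped Riesz gas: edge formulae and a proof of their large-$N$ asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ particles on a line, repelling through the potential $|x|^{-k}/k$, in a smooth uniformly convex trap $U$ at fixed inverse temperature $\beta$. Le Doussal and Schehr predicted the cumulants of ${\cal L}_N=\sum_i f(x_i)$ when $U$ and $f$ are powers of $|x|$, assuming that the large-$N$ limit commutes with differentiation of the free energy. For $-1<k<1$ we compute the cumulant coefficients $C_q$ of every order, for any such trap and any smooth $f$, with no symmetry assumption. For $0<k<1$ we prove that the limits commute: for every $q$ and every $\epsilon>0$, $\langle{\cal L}_N^q\rangle_c=\beta^{1-q}N^{2-q}[C_q+O(N^{k-1+\epsilon})]$. We also prove an identity that they left open, reduce their power-law cumulants to a finite product, and extend the coefficients to radial Riesz gases in higher dimensions.

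## I. Introduction

### A. Overview

In a gas with long-range repulsion, a smooth linear statistic ${\cal L}_N=\sum_i f(x_i)$ fluctuates by an amount of order one. Its $q$-th cumulant is expected to be of order $N^{2-q}$. The usual calculation tilts the trap by $sf$, minimizes the continuum energy, and differentiates in $s$. It raises two problems. One must follow the support of the density as $s$ varies, and one must justify differentiating an asymptotic formula.

De Bruyne et al. [2] used this method for radial Coulomb gases. Le Doussal and Schehr [1] extended it to the one-dimensional Riesz gas. In the long-range case they treated $U\propto|x|^n$ and $f\propto|x|^m$, with explicit coefficients for even integers $m,n$. They stated the exchange of limits as an open problem.

For general $f$, the Riesz variance has been computed by linear response by Beenakker [4] and Forrester [5]. Bourgade, Le Doussal and Schehr [3] recently obtained the third and fourth cumulants of non-radial Coulomb gases, and the generating function on the line ($k=-1$). They proved these two cumulant formulae for the planar gas at $\beta=2$ with analytic data.

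For the log-gas ($k=0$), the leading correlators of all orders go back to [6]. They were proved for analytic one-cut potentials by loop equations [7], which do not close for general $k$. For $0<k<1$, central limit theorems were obtained by Boursier on the circle [8] and, under further restrictions, by Peilen and Serfaty in a trap [9]. Those works are set at the higher temperature $\beta\propto N^{-k}$ in our normalization. A central limit theorem does not determine cumulants that vanish as $N^{2-q}$. (The bibliography of [10] lists a work entitled *Cumulants of Riesz gases*, which we have not seen.)

We solve the first problem for $-1<k<1$ and the second for $0<k<1$, in both cases at every order. Section II states the results and Section III derives them. We conclude in Section IV. Three appendices contain the remaining estimates.

### B. Model

The positions have the joint density $Z_{N,U}^{-1}e^{-\beta{\cal E}}$ on $\mathbb R^N$, with $\beta>0$ fixed and

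$$
{\cal E}=N\sum_i U(x_i)+\sum_{i<j}g(x_i-x_j),\qquad g(x)=\frac{|x|^{-k}}{k},\qquad p=k+1. \tag{1}
$$

For $k=0$ we take $g=-\log|x|$. This is the model and the scaling of [1], with the coupling set to $J|k|=1$. Except when discussing power laws, we assume that

$$
U,f\in C^\infty(\mathbb R),\qquad \inf U''>0,\qquad f\text{ grows at most polynomially}. \tag{H}
$$

### C. Equilibrium density in the large $N$ limit

We use two classical facts for $-1<k<1$. First, for a confining potential $V$, the energy $\frac12\iint g(x-y)\rho(x)\rho(y)+\int V\rho$ has a unique minimizer $\rho_t$ among positive measures of mass $t$ [17]. It has compact support, and for some chemical potential $\mu_t$,

$$
V+g*\rho_t\ge\mu_t\ \text{ a.e.},\qquad V+g*\rho_t\le\mu_t\ \text{ on }\operatorname{supp}\rho_t. \tag{2}
$$

Second, on an interval $[x_-,x_+]$ of length $\ell$, consider the probability density

$$
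\omega(x)=\frac{[(x-x_-)(x_+-x)]^{p/2-1}}{\ell^{k}B(p/2,p/2)}. \tag{3}
$$

Its potential $g*\omega$ equals a constant $W(\ell)$ on the interval (see e.g. [5]) and is smaller outside. One has

$$
W'(\ell)=-w\,\ell^{-p},\qquad w=\frac{\Gamma(1-p/2)\Gamma(p)}{\Gamma(p/2)}. \tag{4}
$$

## II. Observables and main results

### A. Observables

Multiply $f$ by a smooth cutoff equal to one on a large fixed interval. Then $V=U+sf$ satisfies $V''\ge\kappa>0$ for $|s|\le s_0$. We check below that the cutoff does not affect the results. Setting $\phi_N(s)=-(\beta N^2)^{-1}\log Z_{N,U+sf}$, one has exactly

$$
\langle{\cal L}_N^q\rangle_c=(-1)^{q-1}\beta^{1-q}N^{2-q}\,\phi_N^{(q)}(0). \tag{5}
$$

Let $E(s)$ be the minimal continuum energy at unit mass in the potential $V$. The *cumulant coefficients* are

$$
C_q=(-1)^{q-1}E^{(q)}(0).
$$

### B. Main results for the coefficients, $-1<k<1$

For a function $h$, define the two *edge averages*

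$$
[h]_+=\frac2\ell\int(x-x_-)\,h\,\omega\,dx,\qquad [h]_-=\frac2\ell\int(x_+-x)\,h\,\omega\,dx .
$$

Both are probability averages, and we view them as functions of $x_\pm$. With $\partial_\pm=\partial/\partial x_\pm$, they obey

$$
(\partial_++\partial_-)[h]_\pm=[h']_\pm,\qquad \partial_-[h]_+=\partial_+[h]_-=\frac p{2\ell}\big([h]_+-[h]_-\big). \tag{6}
$$

**Theorem 1.** *Assume (H) and $-1<k<1$. The equilibrium support is the unique interval on which $[U']_\pm=\pm2w\ell^{-p}$. The function $E$ is smooth, and*

$$
C_2=S(x_-,x_+):=\frac1{4w}\int_{x_-}^{x_+}(y-x_-)^p\,\big([f']_+(x_-,y)\big)^2\,dy. \tag{7}
$$

*For every $q\ge3$,*

$$
C_q={\cal D}^{\,q-3}\left\{\frac{\ell^p}{4w}\left(\frac{[f']_+^3}{[U''+sf'']_+}-\frac{[f']_-^3}{[U''+sf'']_-}\right)\right\}_{s=0},\qquad
{\cal D}=-\partial_s+\sum_\pm\frac{[f']_\pm}{[U''+sf'']_\pm}\,\partial_\pm . \tag{8}
$$

By (6), each $C_q$ with $q\ge3$ is $\ell^p$ times a rational function of $\ell$ and finitely many edge averages. For example, with $v_\pm=[f']_\pm/[U'']_\pm$,

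$$
C_4=\frac{\ell^p}{4w}\left\{\sum_\pm\pm[U'']_\pm v_\pm^3\big(4[f'']_\pm-v_\pm[U''']_\pm\big)-\frac p{2\ell}[U'']_+[U'']_-(v_+-v_-)^4\right\}.
$$

We note three special cases and extensions.

- **The Coulomb limit.** As $k\to-1$, $w\to\frac12$ and $[h]_\pm\to h(x_\pm)$. For even data, $C_3\to f'(x_+)^3/U''(x_+)$, as in [2]. It was observed in [1] that, for $k\neq-1$, the higher cumulants no longer depend only on values at the edge. Equation (8) shows that edge averages replace those values.

- **Power laws.** Let $U=u_n|x|^n$ and $f=f_m|x|^m$ with real $m,n>1$. The coefficients defined in [1] by nested Sonin integrals are
$$
c_n=\frac{\alpha_n}{w},\qquad c_{n,m}=\frac{\alpha_n\alpha_m}{w\,m}\,\frac{n+k}{m+n+k},\qquad \alpha_n=\frac{\Gamma(\frac{n+1}2)\Gamma(1+\frac k2)}{2^n\sqrt\pi\,\Gamma(1+\frac{n+k}2)}. \tag{9}
$$
Hence
$$
1-\frac{c_mc_{n,m}}{c_nc_{m,m}}=\frac{m(m-n)}{(m+k)(m+n+k)} .
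$$
This identity was found in [1] for even integers and left open for general exponents. With $\mathsf A=w\ell^{-k}=nu_n\alpha_n\ell^n$ and $\mathsf B=mf_m\alpha_m\ell^m$, the iterated derivatives of [1] become
$$
C_2=\frac{\mathsf B^2}{\mathsf A(2m+k)},\qquad C_q=\frac{\mathsf B^q}{\mathsf A^{q-1}(n+k)^{q-2}}\prod_{j=1}^{q-3}\big[qm+(q-1)k-j(n+k)\big]\quad(q\ge3). \tag{10}
$$
For even $m$, $C_2$ agrees with [5]. For $k=0$ and $f=U$, Eq. (10) gives $(q-1)!/(2n)$, as required by scaling.

- **Higher dimensions.** Let $d\ge2$ and $d-2<k<d$. Take $U,f$ smooth and radial, with $U$ uniformly convex. Let $M_h(r)$ be the average of $h$ over the ball $|x|<r$ with weight $(r^2-|x|^2)^{(k-d)/2}$. Then
$$
-E''(s)=\frac1{w_d}\int_0^{R_s}r^{k+1}M_f'(r)^2\,dr,\qquad R_s^{k+1}M'_{U+sf}(R_s)=w_d:=\frac{\Gamma(\frac{d-k}2)\Gamma(1+\frac k2)}{\Gamma(\frac d2)}. \tag{11}
$$
This gives every $C_q$ with $q\geq 2$. At $k=d-2$ it reduces to the Coulomb result of [2].

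### C. Main result for the cumulants, $0<k<1$

**Theorem 2.** *Assume (H) and $0<k<1$, and fix $\beta>0$. For every integer $q\ge1$ and every $\epsilon>0$,*

$$
\langle{\cal L}_N^q\rangle_c=\beta^{1-q}N^{2-q}\left[C_q+O(N^{k-1+\epsilon})\right]. \tag{12}
$$

The functions need not be analytic, and $f$ need not vanish near the edges. In particular, ${\cal L}_N-\langle{\cal L}_N\rangle$ converges to a Gaussian of variance $C_2/\beta$. For the harmonic trap and even $m$, Theorem 2 proves the predictions of [1] at all orders.

## III. Derivations

### A. The coefficients

#### 1. Proof of Theorem 1

We build up the gas by increasing its mass $t$, as Buyarov and Rakhmanov did for the logarithmic kernel [12].

In a bounded gap of the support, $V+g*\rho_t$ would be strictly convex and at most $\mu_t$ at both ends. This contradicts (2), so the support is an interval. It is not a single point, since $g$ is infinite or has a cusp at the origin.

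Integrate the first inequality in (2) against the density $\omega$ of any interval, and use $g*\omega\le W$. This gives

$$
\mu_t\le\Phi_t(x_-,x_+):=tW(\ell)+\int V\omega ,
$$

with equality when the interval is the support. Here $\Phi_t$ is the Mhaskar–Saff functional [11]. Writing $x=x_-+\ell\xi$, where $\xi$ has a fixed beta distribution, shows that $\Phi_t$ is strictly convex.

Let $E_t$ be the minimal energy at mass $t$. The trial measure $(t'/t)\rho_t$ gives $E_{t'}\le E_t+\mu_t(t'-t)+O((t'-t)^2)$. Exchanging $t$ and $t'$ gives $dE_t/dt=\mu_t$. Therefore

$$
E(s)=\int_0^1dt\,\min_{x_-<x_+}\Phi_t(x_-,x_+). \tag{13}
$$

In the variable $\xi$ one sees that $\partial_\pm\int h\omega=\frac12[h']_\pm$. The first rule in (6) is translation covariance. The second follows by integrating $[\xi(1-\xi)]^{p/2}\,\partial_\xi h$ by parts.

The minimizer in (13) thus solves $[V']_\pm=\pm2tw\ell^{-p}$. At this point the mixed derivative vanishes:

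$$
\partial_+\partial_-\Phi_t=-ptw\ell^{-p-1}+\frac p{4\ell}\big([V']_+-[V']_-\big)=0 .
$$

It follows that $\partial_\pm^2\Phi_t=\frac12[V'']_\pm$, and the two endpoints move according to

$$
\frac{\partial x_\pm}{\partial s}=-\frac{[f']_\pm}{[V'']_\pm},\qquad \frac{\partial x_\pm}{\partial t}=\pm\frac{2w\ell^{-p}}{[V'']_\pm}. \tag{14}
$$

The intervals are nested and shrink to a point as $t\to0$. Denote their densities (3) by $\omega_t$. One derivative of (13) gives $E'=\int_0^1dt\int f\omega_t$ for all $f$, so $\rho_1=\int_0^1\omega_t\,dt$. A second derivative gives

$$
-E''(s)=\frac12\int_0^1dt\sum_\pm\frac{[f']_\pm^2}{[V'']_\pm}=\frac1{4w}\int\ell^p\big([f']_+^2\,dx_+-[f']_-^2\,dx_-\big). \tag{15}
$$

The last integral runs along the curve $t\mapsto(x_-,x_+)$. Its integrand is a closed form, because (6) gives

$$
\partial_-\big(\ell^p[f']_+^2\big)=-p\ell^{p-1}[f']_+[f']_-=\partial_+\big(-\ell^p[f']_-^2\big).
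$$

The form also vanishes at $\ell=0$. We may therefore integrate at fixed $x_-$, which gives $-E''(s)=S(x_-(s),x_+(s))$.

By (14), $-d/ds$ acts as ${\cal D}$. Since $\partial_\pm S=\pm\ell^p[f']_\pm^2/(4w)$, Eq. (8) follows. ∎

#### 2. Power laws

Equation (13) needs only strict convexity and confinement. It therefore applies to $V=|x|^n/n+s|x|^m$ for $s\ge0$.

At $s=0$ the minimization gives $t=\alpha_n\ell^{n+k}/w$, since $\int|x|^n\omega=\alpha_n\ell^n$ on a centered interval. In [1], $c_n$ and $mc_{n,m}$ are the mass and the $|x|^m$ moment of this density when $\ell=1$. Hence $c_n=\alpha_n/w$ and $mc_{n,m}=\int_0^{c_n}\alpha_m\ell^m\,dt$, which is (9).

Put $\lambda=\ell(s)/\ell(0)$. The endpoint equation reads $\lambda^{n+k}+s(\mathsf B/\mathsf A)\lambda^{m+k}=1$, and $S=C_2\lambda^{2m+k}$. For $y+\sigma y^{\nu}=1$, Lagrange inversion gives

$$
(-\partial_\sigma)^jy^r\big|_{\sigma=0}=r\prod_{i=1}^{j-1}(r+j\nu-i).
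$$

Taking $y=\lambda^{n+k}$ and $j=q-2$ yields (10).

#### 3. Radial gases

Off the support, $V+g*\rho_t$ is radial and strictly subharmonic. By (2) there is then no empty shell or central hole, so the support is a ball.

Riesz's formula [21] states that the normalized weight defining $M_h(r)$ has constant potential $w_dr^{-k}/k$ in the ball, and a smaller potential outside. Hence (13) holds with $\Phi_t(r)=tw_dr^{-k}/k+M_V(r)$. Then $-E''=\int dt\,M_f'^2/\Phi_t''$ and $\partial_tr=w_dr^{-k-1}/\Phi_t''$, which give (11).

### B. The cumulants at large $N$: proof of Theorem 2

From now on $0<k<1$. Constants $c,C>0$ are independent of $N$ and of real $s\in[-s_0,s_0]$. We write $O(N^{-\infty})$ for a quantity smaller than every power of $1/N$. We write $X\prec Y$ if $\|X\|_{L^r}\le C_{r,\epsilon}N^\epsilon Y$ for all $r<\infty$ and $\epsilon>0$, and use the same notation for deterministic $X$.

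Appendix C shows that

$$
|\phi_N(s)-E(s)|\le CN^{k-1}. \tag{16}
$$

To differentiate this estimate we need bounds on all derivatives of $\phi_N$. We will approximate $\phi_N'$, to any power of $N$, by a function of the $N$-particle ground state. We will also show that the ground state is analytic in $s$.

#### 1. The ground state

By symmetry we restrict to ordered configurations, on which ${\cal E}$ is uniformly convex. Let $x^*$ be its minimizer, with gaps $\delta_a=x^*_{a+1}-x^*_a$. Force balance reads

$$
NV'(x^*_i)=\sum_{j<i}(x_i^*-x_j^*)^{-p}-\sum_{j>i}(x_j^*-x_i^*)^{-p}. \tag{17}
$$

Let $r_{aj}$ be the distance from $x^*_j$ to the gap $a$, and let $\overline{V''_a}$ be the mean of $V''$ over that gap. Subtracting two consecutive equations gives

$$
2=N\,\overline{V''_a}\,\delta_a^{p+1}+\sum_{j\ne a,a+1}\Psi(r_{aj}/\delta_a),\qquad \Psi(r)=r^{-p}-(r+1)^{-p}. \tag{18}
$$

Set $\hat a=\min(a,N-a)$ and $\gamma=p/(p+1)$. Appendix A deduces the following from (18).

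**Lemma 1.** *The ground state lies in a fixed bounded interval, and*

$$
\frac cN\le\delta_a\le CN^{\gamma-1}\hat a^{-\gamma},\qquad \delta_b\ge c\,\delta_a\min(1,\hat a/\hat b)^\gamma .
$$

We now write the energy in terms of relative displacements. Let $e$ run over bonds $(i,j)$ with $i<j$, and over sites $i$. For a bond put $d_e=x_j^*-x_i^*$ and $|e|=j-i$. Define

| | $\eta_e\cdot y$ | $m_e$ | $\varphi_e(\eta)$ | $\tau_e^2$ |
|---|---|---|---|---|
| bond | $(y_j-y_i)/d_e$ | $d_e^{-k}$ | $g(1+\eta)$ | $d_e^k/\lvert e\rvert$ |
| site | $y_i$ | $N$ | $V(x_i^*+\eta)$ | $1/N$ |

Then ${\cal E}(x^*+y)=\sum_em_e\varphi_e(\eta_e\cdot y)$. The Hessian at $x^*$ is $A=\sum_em_e\varphi_e''(0)\,\eta_e\eta_e^T$, with $c\le\varphi_e''(0)\le C$. Its spectrum lies in $[\kappa N,N^C]$. Moreover,

$$
(\eta_e\cdot y)^2\le C\tau_e^2\;y\cdot Ay,\qquad \tau_e\le C\theta,\qquad\theta:=N^{-k/(2k+4)}. \tag{19}
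$$

For a bond, the first bound follows by summing $(y_j-y_i)^2\le2(y_j-y_n)^2+2(y_n-y_i)^2$ over $i\le n<j$. The second follows from $\tau_e^2\le\max_a\delta_a^k$ and Lemma 1. For sites both are immediate.

The small parameter of the expansion will be $\theta$. The next lemma, proved in Appendix B, controls the mean displacement produced by the anharmonic forces.

**Lemma 2.** *If $|q_e|\le\tau_e^2$ for all $e$, then $u=A^{-1}\sum_em_eq_e\eta_e$ satisfies $|\eta_e\cdot u|\prec\theta\tau_e$ for all $e$.*

#### 2. Analyticity of the ground state

Let $[-D+1,D-1]$ contain the ground states, and let $\varrho=N^{-\epsilon}$.

**Lemma 3.** *Suppose that $U$ and $f$ are holomorphic in $\Omega=\{|\mathrm{Re}\,z|<D,\ |\mathrm{Im}\,z|<\varrho\}$, with each derivative bounded uniformly in $N$. For large $N$ and any real $|s_1|\le s_0$, $x^*(s)$ continues holomorphically to $|s-s_1|<c\varrho$. There the positions $z_i$ stay in $\Omega$, $|z_j-z_i|\ge N^{-C}$ for $i\ne j$, and $\|A^{-1}\|\le C/N$.*

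*Proof.* Consider a holomorphic solution of (17) on a disc $|s-s_1|<r\le c\varrho$, with values in

$$
{\cal O}=\Big\{z_i\in\Omega,\ \ \delta_a\neq0,\ \ |\arg\delta_a|<\tfrac{\pi}{4(p+1)}\Big\}.
$$

Such a solution exists for small $r$. We show that it stays in a compact subset of ${\cal O}$. On $\Omega$ we have $\mathrm{Re}\,V''\ge\kappa/2$ and $|\arg V''|\le C\varrho$.

(i) *Arguments of the gaps.* Rewrite (18) as

$$
2\delta_a^{-p-1}=N\,\overline{V''_a}+p\sum_{j\neq a,a+1}\int_0^1(r_{aj}+t\delta_a)^{-p-1}dt,
$$

where each $r_{aj}$ is a sum of gaps. Choose $a$ to maximize $\alpha=|\arg\delta_a|$. The sum lies in the convex cone $|\arg|\le(p+1)\alpha$, and the left side lies on its boundary. So $\overline{V''_a}$ cannot be in its interior, which forces $\alpha\le C\varrho$.

(ii) *Imaginary parts.* Where $\mathrm{Im}\,z_i$ is largest, every force on the right of (17) has a nonpositive imaginary part. If $\mathrm{Im}\,z_i>0$, then $\mathrm{Im}\,V'(z_i)\ge\frac\kappa2\mathrm{Im}\,z_i-C|\mathrm{Im}\,s|$. Treating the minimum in the same way gives $|\mathrm{Im}\,z_i|\le C|\mathrm{Im}\,s|\le\varrho/2$.

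(iii) *Real parts.* For complex vectors $u$ one has $\mathrm{Re}(\bar u\cdot Au)\ge\frac\kappa2N|u|^2$. Hence $\|A^{-1}\|\le C/N$ and $|z_i'(s)|\le C\sqrt N$. The gradient estimate for the harmonic function $\mathrm{Im}\,z_i$ also gives $|z_i'(s)|\le Cr/(r-|s-s_1|)$. Integrating the smaller of the two bounds gives $|z_i(s)-z_i(s_1)|\le C\varrho\log N\to0$.

(iv) *Separation.* Summing (17) gives $\sum_{i\le a<j}(z_j-z_i)^{-p}=N\sum_{j>a}V'(z_j)=O(N^2)$. All terms on the left lie in a narrow sector, so each is $O(N^2)$.

These bounds and the implicit function theorem continue the solution up to $r=c\varrho$. For real $s$ it is real by (ii), so it is the ground state. ∎

#### 3. Expansion around the ground state

Let $P_M(s)$ be the Laplace expansion of $\langle{\cal L}_N\rangle_V/N$ around $x^*$, truncated at order $\beta^{-M/2}$. By Wick's theorem it is a sum of at most $N^{C_M}$ products. Each product contains a bounded number of entries of $A^{-1}$ and of derivatives of ${\cal E}$ and $f$ at $x^*$. Although $\beta$ is fixed, this expansion is accurate at large $N$.

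**Lemma 4.** *There is a constant $C_0$, independent of $M$, such that $|\phi_N'(s)-P_M(s)|\prec N^{C_0}\theta^{M}$. Moreover $\max_i|x_i-x_i^*|\le\frac12$ with probability $1-O(N^{-\infty})$.*

*Proof.* Modify each $\varphi_e$ outside $[-\frac12,\frac12]$, so that $c\le\varphi_e''\le C$ on $\mathbb R$ and all higher derivatives are bounded. Call the new energy $\tilde{\cal E}$. Its Gibbs measure $\tilde{\mathbb P}$ is the law of the stationary solution of

$$
dY=-\nabla\tilde{\cal E}(x^*+Y)\,dt+\sqrt{2/\beta}\,dB .
$$

We expand in the noise, as in stochastic quantization [13]. (The linear order was used for the Riesz gas on the circle in [14].) Set

$$
Y_1(t)=\sqrt{2/\beta}\int_{-\infty}^te^{-(t-t')A}dB(t'),\qquad
Y_n(t)=-\int_{-\infty}^te^{-(t-t')A}\sum_em_eQ_{n,e}(t')\,\eta_e\,dt',
$$

$$
Q_{n,e}=\sum_{l\ge2}\frac{\varphi_e^{(l+1)}(0)}{l!}\sum_{n_1+\dots+n_l=n}\ \prod_{j=1}^l\eta_e\cdot Y_{n_j}.
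$$

Let $\partial_h$ be the derivative under the shift $dB\to dB+h\,dt$, and put $\Gamma_n=\sup_{\|h\|_{L^2}\le1}|A^{1/2}\partial_hY_n|$. We prove by induction that

$$
\Gamma_n\prec\theta^{n-1},\qquad|\eta_e\cdot Y_n|\prec\tau_e\theta^{n-1}. \tag{20}
$$

For $n=1$, Cauchy–Schwarz gives $\Gamma_1\le\beta^{-1/2}$. The vector $Y_1$ is Gaussian with covariance $(\beta A)^{-1}$, so (19) gives the second bound.

Assume (20) for indices below $n$. Then $\partial_hQ_{n,e}=\sum_{j<n}R_{j,e}\,\eta_e\cdot\partial_hY_j$ with $\max_e|R_{j,e}|\prec\theta^{n-j}$. Here the maximum over $e$ costs only a factor $N^{2/r}$ in $L^r$. The form of $A$ and its spectral bounds give

$$
\Big|A^{-1/2}\sum_em_eR_e(\eta_e\cdot v)\eta_e\Big|\le C\max_e|R_e|\;|A^{1/2}v|,\qquad\int_0^\infty\|Ae^{-tA}\|\,dt\le C\log N .
$$

Stationarity and the inequalities of Minkowski and Hölder now give $\Gamma_n\prec\theta^{n-1}$.

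The Gaussian Poincaré inequality [18] states that $\|X-\mathbb EX\|_{L^r}\le C_r\big\|\sup_{\|h\|\le1}|\partial_hX|\big\|_{L^r}$. With (19), it bounds the centered part of $\eta_e\cdot Y_n$ as required.

The mean is $\mathbb EY_n=-A^{-1}\sum_em_e(\mathbb EQ_{n,e})\eta_e$, with $|\mathbb EQ_{n,e}|\prec\tau_e^2\theta^{n-2}$. Lemma 2 bounds it and completes the induction.

By Taylor's formula, $\sum_{n\le M}Y_n$ solves the Langevin equation up to a drift error $\prec N^C\theta^{M+1}$, with $C$ independent of $M$. Uniform convexity makes the dynamics contracting, so

$$
\Big|Y-\sum_{n\le M}Y_n\Big|\prec N^C\theta^{M+1}. \tag{21}
$$

Insert this into $N^{-1}\mathbb E\sum_if(x_i^*+Y^{(i)})$, where $Y^{(i)}$ is the $i$-th coordinate, and keep the terms of total order at most $M$. A term of order $n$ is proportional to $\beta^{-n/2}$. Letting $\beta\to\infty$ at fixed $N$ identifies these terms with the Laplace coefficients. This proves the expansion for $\tilde{\mathbb P}$.

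It remains to return to the true measure $\mathbb P$. Let $K=\{y:\max_e|\eta_e\cdot y|\le\frac12\}$. This set is convex, and the two energies agree on it. By (20) and (21) with $M$ large, $\tilde{\mathbb P}(K/2)=1-O(N^{-\infty})$. Hence $\mathbb P(K)/\mathbb P(K/2)=1+O(N^{-\infty})$.

Since $\mathbb P$ is log-concave, so is $t\mapsto\mathbb P(tK)$, by Prékopa's theorem [19]. Thus

$$
\mathbb P(N^3K)\le\mathbb P(K)\big[\mathbb P(K)/\mathbb P(K/2)\big]^{2N^3}=\mathbb P(K)+O(N^{-\infty}).
$$

By Lemma 1, $N^3K$ contains a ball of radius $cN^2$. Integration by parts, with $y\cdot\nabla{\cal E}\ge\kappa N|y|^2$, gives $\beta\kappa N\langle|y|^{r+2}\rangle\le(N+r)\langle|y|^r\rangle$. So every moment of $|y|$ is bounded. Therefore $\mathbb P(K)=1-O(N^{-\infty})$, and the two measures differ by $O(N^{-\infty})$ in total variation. ∎

The second assertion of Lemma 4 and these moment bounds, taken at $s=0$, show that cutting off $f$ changes each cumulant by $O(N^{-\infty})$.

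#### 4. End of the proof

Fix a small $\epsilon>0$. On a large bounded interval, replace $U$ and $f$ by convolutions, at scale $\varrho=N^{-\epsilon}$, of compactly supported extensions. Use an even kernel whose Fourier transform is smooth, compactly supported and equal to one near zero. Join the result to the original functions with a fixed cutoff.

This changes $U$, $f$ and each of their derivatives by $O(N^{-\infty})$. It therefore changes each $\phi_N^{(j)}$ by $O(N^{-\infty})$. The new functions satisfy the hypothesis of Lemma 3.

We now use three times the interpolation inequality on $[-s_0,s_0]$,

$$
\|G^{(j)}\|_\infty\le C_J\Big(\|G\|_\infty+\|G\|_\infty^{1-j/J}\|G^{(J)}\|_\infty^{j/J}\Big),\qquad j<J. \tag{22}
$$

1. Take $G=P_M$. For large $M$, Lemma 4 gives $|P_M|\le C$ on the real interval. Lemma 3 gives $|P_M|\le N^{C_M}$ on complex discs of radius $c\varrho$, so $|P_M^{(J)}|\le CN^{C_M+\epsilon J}$ by Cauchy's estimate. Choosing $J$ large in (22) gives $|P_M^{(j)}|\le CN^{\epsilon(j+1)}$.

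2. Take $G=\phi_N'-P_M$. Since $|{\cal L}_N|\le CN$, Eq. (5) for the tilted measure gives $|\phi_N^{(J+1)}|\le CN^{2J}$. So $|G^{(J)}|\le CN^{2J}$, with an exponent independent of $M$. Choose $J=j+1$ and then $M$ large. Lemma 4 and (22) give $|G^{(j)}|\le C$. As $\epsilon$ is arbitrary, we conclude that $|\phi_N^{(J)}|\prec1$ for every $J\geq1$.

3. Take $G=\phi_N-E$. Combining (16) with step 2 gives $|G^{(q)}|\prec N^{(k-1)(1-q/J)}$ for every $J>q$.

Taking $J$ large and using (5) proves Theorem 2. ∎

## IV. Conclusion

We have expressed all cumulant coefficients of the long-range Riesz gas in a uniformly convex trap through two edge averages. For $0<k<1$ we have proved that they give the true cumulants at every order. Up to $N^\epsilon$, the error has the relative size $N^{k-1}$ of the known correction to the ground-state energy [20].

Theorem 2 does not cover $k\leq0$, the short-range gas, traps with vanishing curvature such as $x^4$, or higher dimensions. For $k<0$ the parameter $\theta$ is no longer small. Outside the range of Theorem 2 and the known log-gas results, reading $C_q$ as a cumulant still rests on the assumption made in [1].

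## Appendix A: Gaps of the ground state (Lemma 1)

The function $\Psi$ is positive, decreasing and convex, and $\sum_{m=1}^n\Psi(m)=1-(n+1)^{-p}$.

**Step 1: reduction to the harmonic trap.** Let $\tilde\delta_a$ be the gaps for $V=x^2/2$. Where $\delta_a/\tilde\delta_a$ is largest, $r_{aj}/\delta_a\le\tilde r_{aj}/\tilde\delta_a$ for all $j$. Equation (18) then gives $\kappa\delta_a^{p+1}\le\tilde\delta_a^{p+1}$. So $\delta_b\le C\tilde\delta_b$ for all $b$.

Once the lemma is known for the harmonic trap, this bounds the diameter, because $\gamma<1$. Since $\sum_iV'(x_i^*)=0$, the minimum of $V$ lies between $x_1^*$ and $x_N^*$. The ground state thus lies in a fixed interval, on which $V''\le C$. The reverse comparison gives $\delta_b\ge c\tilde\delta_b$.

We now take $V=x^2/2$, for which $\delta_a=\delta_{N-a}$.

**Step 2: the gaps decrease towards the center.** We use a discrete version of the method of moving planes. Suppose that $\lambda=\max\{\delta_b/\delta_a:\ a<b,\ a+b\le N\}$ exceeds one, and that it is attained at $(a,b)$. We show that the sum in (18) is at least as large at $b$ as at $a$. Since $\delta_b>\delta_a$, this contradicts (18).

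Count missing gaps as $+\infty$. The distances seen from the gaps $a$ and $b$ fall into three families.

- Outward: $l_m=\sum_{i=1}^m\delta_{a-i}$ and $l'_m=\sum_{i=1}^m\delta_{b+i}$. Here $l'_m\le\lambda l_m$.
- Inward, for $1\le m<b-a$: $r_m=\sum_{i=1}^m\delta_{a+i}$ and $r'_m=\sum_{i=1}^m\delta_{b-i}$. The terms not shared by the two sums form mirror pairs, so $r'_m\le\lambda r_m$.
- Beyond the other gap, for $m\ge0$: $\Sigma+\delta_b+l'_m$ and $\Sigma+\delta_a+l_m$, where $\Sigma=\sum_{a<i<b}\delta_i$.

The comparison holds term by term, except in the third family when $l'_m<l_m$. In that case we pair the term with the outward term of the same index. Convexity of $\psi=\Psi(\cdot/\delta_b)$ gives

$$
\psi(l'_m)+\psi(\Sigma+\delta_a+l_m)\ge\psi(l_m)+\psi(\Sigma+\delta_a+l'_m)\ge\Psi\Big(\frac{l_m}{\delta_a}\Big)+\Psi\Big(\frac{\Sigma+\delta_b+l'_m}{\delta_a}\Big).
$$

**Step 3: they do not decrease too fast.** Let $n\le N/2$, and let $b$ maximize $j^\gamma\delta_j$ over $j\le n$. We claim that $b>n/K_0$ for a large fixed integer $K_0$.

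Otherwise $\delta_j\le\delta_b(b/j)^\gamma$ for all $j\le K_0b$. Let $l_m$ and $r_m$ now be the sums of the $m$ gaps to the left and to the right of $b$, in units of $\delta_b$.

For $m\le b/2$, the first-order terms cancel and $\frac12(l_m+r_m)\le m+Cm^3/b^2$. By convexity, $\Psi(l_m)+\Psi(r_m)\ge2\Psi(m)-Cm^{1-p}/b^2$. Since $p<2$, these terms add up to at least $2-Cb^{-p}$.

For $b\le m\le(K_0-1)b$, we have $r_m\le Cb^\gamma m^{1-\gamma}$, so $\Psi(r_m)\ge cb^{-p}/m$.

Equation (18) then gives $2\ge2-Cb^{-p}+cb^{-p}\log(K_0-1)$. This is false for large $K_0$, which proves the claim.

**Step 4: conclusion.** At the smallest gap, the sum in (18) is at most $2-2(N+1)^{-p}$. Hence $\delta_a\ge c/N$.

Comparison with equally spaced points gives ${\cal E}(x^*)\le CN^2$. So $|x_i^*|^2\le CN/i$ in the left half. Apply Step 3 with $n=\lfloor N/2\rfloor$. By Step 2, its maximizer satisfies $\frac b2\delta_b\le2|x^*_{\lceil b/2\rceil}|\le C$. Hence $\hat a^\gamma\delta_a\le CN^{\gamma-1}$ for all $a$.

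Finally let $a\le a'\le N/2$. If $K_0a'\le N/2$, Step 3 with $n=K_0a'$ and Step 2 give $a^\gamma\delta_a\le(K_0a')^\gamma\delta_{a'}$. Otherwise $a'^\gamma\delta_{a'}\ge cN^{\gamma-1}\ge ca^\gamma\delta_a$. Together with Step 2, this proves the last inequality of the lemma. ∎

## Appendix B: Response of the ground state (Lemma 2)

Let $A_0$ be the matrix $A$ with $V''$ replaced by $\kappa$:

$$
(A_0h)_n=\kappa Nh_n+\sum_{m\ne n}c_{nm}(h_n-h_m),\qquad c_{nm}=p\,|x^*_n-x^*_m|^{-k-2}.
$$

Comparison principles and the inverse Hessian in gap variables are central to Boursier's work on the circle [8]. The argument below was suggested by circular planar networks [15] and the Caffarelli–Silvestre extension [16].

**Step 1: shape of a dipole response.** Let $A_0h=\mathbf 1_j-\mathbf 1_i$ with $i<j$. Summing the components gives $\sum_n h_n=0$. We claim that

$$
h_{b+1}\ge h_b\ \text{ for }i\le b<j,\qquad h_{b+1}\le h_b\ \text{ otherwise}. \tag{B1}
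$$

The closed upper half-plane, with $\infty$ added, is a closed disc. On it define the continuous function

$$
\hat h(z)=\frac{p\sum_nh_n|z-x_n^*|^{-k-2}}{\kappa N+p\sum_n|z-x_n^*|^{-k-2}},\qquad \hat h(x_n^*)=h_n,\quad\hat h(\infty)=0 .
$$

The difference $\hat h-t$ has the sign of

$$
G_t(z)=-\kappa Nt+p\sum_n(h_n-t)|z-x_n^*|^{-k-2}.
$$

Away from its poles, $G_t$ solves $\operatorname{div}(y^{k+2}\nabla G_t)=0$, where $y=\mathrm{Im}\,z$. The strong maximum principle applies for $y>0$. It also applies at regular real points, since there the divergence theorem gives a mean value property on half-circles with weight $y^{k+2}$.

Suppose that $\hat h$ has a local maximum, of value $t$, at $z_0\ne x_j^*$. Then $G_t\le0$ near $z_0$. There are three cases.

- If $z_0$ is finite and not a particle position, then $G_t(z_0)=0$.
- If $z_0=x_n^*$, then $G_t$ is regular there and equals $-(A_0h)_n$. This excludes $n=i$, and gives $G_t(z_0)=0$ otherwise.
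- If $z_0=\infty$, then $t=0$. We use instead the Kelvin transform $\sum_nh_n|1-x_n^*z|^{-k-2}$, which solves the same equation and vanishes at $z=0$.

In each case the maximum principle and real analyticity give $G_t\equiv0$. Then $h$ is constant, which is impossible.

So $x_j^*$ is the only local maximum of $\hat h$. Likewise $x_i^*$ is its only local minimum. All sets $\{\hat h>t\}$ and $\{\hat h<t\}$ are therefore path connected.

Suppose that $u$ preceded $v$ on a boundary arc from $x_i^*$ to $x_j^*$, with $\hat h(u)>t>\hat h(v)$. A path from $u$ to $x_j^*$ in $\{\hat h>t\}$ would then cross a path from $v$ to $x_i^*$ in $\{\hat h<t\}$, which is impossible. Thus $\hat h$ is monotone on both arcs, which proves (B1).

**Step 2: $A_0^{-1}$ preserves nondecreasing vectors.** If $u$ is nondecreasing and $u_a=u_{a+1}$, then

$$
(A_0u)_{a+1}-(A_0u)_a=\sum_{m\neq a,a+1}(c_{a+1,m}-c_{am})(u_a-u_m)\le0,
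$$

because $c_{nm}$ decreases with distance. So $e^{-tA_0}$ preserves the cone of nondecreasing vectors, and so does its integral $A_0^{-1}$.

Let $\sigma_b\ge0$ be concave in $b$, with $\sigma_0=\sigma_N=0$. The vector $v_n=\sigma_{n-1}-\sigma_n$ is nondecreasing. Hence

$$
\sum_b(h_{b+1}-h_b)\sigma_b=h\cdot v=(A_0^{-1}v)_j-(A_0^{-1}v)_i\ge0 .
$$

With (B1) this gives

$$
\sum_b|h_{b+1}-h_b|\,\sigma_b\le2(h_j-h_i)\max_{i\le b<j}\sigma_b. \tag{B2}
$$

**Step 3: response of $A_0$.** For a force $F$ with mean $\bar F$, put

$$
t_a=\sum_{n>a}(F_n-\bar F),\qquad\|F\|_*=|\bar F|+\max_a\delta_a|t_a|.
$$

Put also $L_a=\hat a\delta_a$ and $L_N=L_{N-1}$. We show that if $\|F\|_*\le1$, then $u=A_0^{-1}F$ satisfies

$$
|\eta_e\cdot u|\prec\theta\tau_e,\qquad N|u_n|\prec1/L_n. \tag{B3}
$$

Call a bond $e'=(i,j)$ a *block* if $\hat a$ stays in one dyadic range for all the gaps $a$ it contains. By Lemma 1 these gaps are comparable, and $|e'|\le C\hat a$. Every bond is a union of $O(\log N)$ blocks.

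Fix a block and a gap $a$ in it. By Lemma 1, $|t_b|\le1/\delta_b\le\sigma_b$, with the concave weight $\sigma_b=C(1+\hat b/\hat a)/\delta_a$ for $0<b<N$. Since $u_j-u_i=\sum_b(h_{b+1}-h_b)t_b$, Eq. (B2) gives $|u_j-u_i|\le C(h_j-h_i)/\delta_a$.

To bound $h_j-h_i=h\cdot A_0h$, compare the averages of $h$ over nested dyadic sets of consecutive sites, growing from $i$ and from $j$ to the whole block. At size $2^r$, Cauchy–Schwarz bounds the squared difference of successive averages by $C2^{rk}\delta_a^{k+2}\,h\cdot A_0h$. As $k>0$, the largest scale dominates. Hence $h_j-h_i\le C\delta_a^{k+2}|e'|^k$, and

$$
|u_j-u_i|\le C\delta_a^p|e'|^k\le C\theta\,d_{e'}\tau_{e'}. \tag{B4}
$$

For any bond $e$ and any gap $a$ in it, Lemma 1 gives

$$
d_e\ge c\,|e|\,\delta_a\,(1+|e|/\hat a)^{-\gamma}. \tag{B5}
$$

Since $(d_e\tau_e)^2=d_e^{p+1}/|e|$ and $\gamma(p+1)=p$, it follows that $d_{e'}\tau_{e'}\le Cd_e\tau_e$ for each block $e'\subset e$. Summing (B4) over blocks proves the first bound in (B3) for bonds.

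Taking $e=(1,N)$ bounds all differences $u_j-u_i$ by $\prec\theta N^{-1/2}$. The mean of $u$ is $\bar F/(\kappa N)$. This proves the first bound for sites.

For the second bound, Lemma 1 gives $L_a^{p+1}\le C\hat a/N$. A block between the site $n$ and the central site thus contributes at most

$$
CL_a^p/\hat a\le C/(NL_a)\le C/(NL_n).
$$

Averaging over $n$, with $\sum_n1/L_n\prec N$, bounds the central value by $\prec1/N$. This proves (B3).

**Step 4: from $A_0$ to $A$.** Any force with $|F_n|\le1/L_n$ has $\|F\|_*\prec1$. Indeed, for $a\le N/2$, Lemma 1 gives $\sum_{n\le a}1/L_n\prec1/\delta_a$ and $a\le C/\delta_a$. The right half is symmetric.

Write $A=A_0+T$, with $T$ diagonal and $0\le T\le CN$. Both matrices are diagonally dominant with nonpositive off-diagonal entries, so $0\le A^{-1}\le A_0^{-1}$ entrywise.

Let $\|F\|_*\le1$, $u=A^{-1}F$ and $u^0=A_0^{-1}F$. Componentwise, $|u|\le|u^0|+A_0^{-1}T|u^0|$. Two applications of (B3) give $N|u_n|\prec1/L_n$. Hence $\|Tu\|_*\prec1$, and (B3) applies to $u=A_0^{-1}(F-Tu)$.

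It remains to bound $\|F\|_*$ for $F=\sum_em_eq_e\eta_e$. The site terms give $|F_n|\le1\le C/L_n$. The bond terms have zero mean and give

$$
|t_a|\le\sum_{e\ni a}\frac1{d_e|e|}.
$$

At most $\min(n,\hat a)$ bonds with $|e|=n$ contain the gap $a$. By (B5), each has $d_e\ge c\,\delta_a\min(n,\hat a)$. Hence $\delta_a|t_a|\le C\log N$, which proves the lemma. ∎

## Appendix C: The free energy estimate (16)

This is a standard truncation argument (compare [20]).

The density $\rho=\int_0^1\omega_t\,dt$ is bounded. Indeed, (14) gives $dt\le C\ell^p|dx_\pm|$, while on each interval

$$
\ell^p\omega(x)\le C\big[(x_+-x)^{p/2-1}+(x-x_-)^{p/2-1}\big].
$$

The first term is integrable in $x_+$ and the second in $x_-$. Jensen's inequality with the trial law $\rho^{\otimes N}$ then gives $\phi_N\le E+C/N$.

For the lower bound, let $g_N(x)=\Gamma(p)^{-1}\int_0^Nt^{k-1}e^{-t|x|}dt$. This kernel is positive definite and satisfies

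$$
g_N\le g,\qquad g_N(0)=O(N^k),\qquad\int(g-g_N)=O(N^{k-1}).
$$

Applying positivity to $\sum_i\delta_{x_i}-N\rho$ gives

$$
{\cal E}\ge N^2E+N\sum_i\zeta(x_i)-CN^{1+k},\qquad\zeta=V+g*\rho-\mu_1 .
$$

By (2), $\zeta\ge0$ almost everywhere, and $\zeta$ grows at least quadratically. Integrating over the positions gives $\phi_N\ge E-CN^{k-1}$. ∎

## References

1. P. Le Doussal and G. Schehr, *Cumulants and large deviations for the linear statistics of the one-dimensional trapped Riesz gas*, arXiv:2408.04437.
2. B. De Bruyne, P. Le Doussal, S. N. Majumdar and G. Schehr, *Linear statistics for Coulomb gases: higher order cumulants*, arXiv:2310.16420.
3. P. Bourgade, P. Le Doussal and G. Schehr, *Linear statistics in the Coulomb gas: cumulants beyond rotational invariance*, arXiv:2610.33659.
4. C. W. J. Beenakker, Phys. Rev. Research **5**, 013152 (2023).
5. P. J. Forrester, *Gegenbauer polynomials and fluctuation properties of the one-dimensional Riesz gas*, arXiv:2604.25078.
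6. J. Ambjørn, J. Jurkiewicz and Yu. M. Makeenko, Phys. Lett. B **251**, 517 (1990).
7. G. Borot and A. Guionnet, Commun. Math. Phys. **317**, 447 (2013).
8. J. Boursier, arXiv:2112.05881 and arXiv:2209.00396.
9. L. Peilen and S. Serfaty, *Local laws and fluctuations for super-Coulombic Riesz gases*, arXiv:2511.18623.
10. M. Rosenzweig, arXiv:2603.02169.
11. H. N. Mhaskar and E. B. Saff, Constr. Approx. **1**, 71 (1985); for Riesz kernels, J. S. Brauchart, P. D. Dragnev and E. B. Saff, arXiv:0902.1558.
12. V. S. Buyarov and E. A. Rakhmanov, Sb. Math. **190**, 791 (1999).
13. G. Parisi and Y.-S. Wu, Sci. Sin. **24**, 483 (1981).
14. L. Touzo, P. Le Doussal and G. Schehr, arXiv:2411.01355.
15. E. B. Curtis, D. Ingerman and J. A. Morrow, Linear Algebra Appl. **283**, 115 (1998).
16. L. Caffarelli and L. Silvestre, Commun. Partial Differ. Equ. **32**, 1245 (2007).
17. N. S. Landkof, *Foundations of Modern Potential Theory* (Springer, 1972); E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, 1997); D. Chafaï, R. W. Matzke, E. B. Saff, M. Q. H. Vu and R. S. Womersley, arXiv:2405.00120.
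18. G. Pisier, in *Probability and Analysis*, Lecture Notes in Math. **1206** (Springer, 1986).
19. A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
20. M. Petrache and S. Serfaty, J. Inst. Math. Jussieu **16**, 501 (2017).
21. D. Chafaï, E. B. Saff and R. S. Womersley, arXiv:2108.00534.
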